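\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,parskip}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\crit}{Crit}
\DeclareMathOperator{\dnc}{DNC}

\begin{document}
\title{Witten deformation on Lie groupoids\\ by elementary estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mohsen's theorem that the Witten operator
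$d+d^*+c(\alpha)$ on a Lie groupoid is regular and self-adjoint with compact
resolvent. All three properties come from a Gaussian kernel in a chart and from
cut-off functions of $|\alpha|$. No wave equation, pseudodifferential calculus or
local--global principle is needed. We also recover the asymptotics of the
eigenvalues of the Witten Laplacian and the compactness theorem for foliations.
\end{abstract}

\section*{Introduction}

The purpose of this article is to simplify the analysis behind Mohsen's approach
\cite{Mohsen} to the Witten deformation. Let $f$ be a Morse function on a closed
Riemannian manifold $M$. Witten \cite{Witten} derived the Morse inequalities from
the behaviour, for small $t>0$, of
\[
\Delta_t=(d_t+d_t^*)^2,\qquad d_t=e^{-f/t}\,d\,e^{f/t}.
\]
For a real $1$-form $\alpha$ with dual vector field $\alpha^\#$, put
$c(\alpha)=\alpha\wedge{}+\iota_{\alpha^\#}$. We view the Hessian at a critical
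point $a$ as the $1$-form $v\mapsto d_a^2f(v,\cdot)$ on $T_aM$.

\begin{theorem}[{\cite[Theorem 0.2]{Mohsen}}]\label{thm:morse}
Let $\lambda_j^p(t)$ be the $j$-th eigenvalue of $\Delta_t$ on $p$-forms, counted
with multiplicity. Let $\lambda_j^p(0)$ be that of the harmonic oscillator
$\bigoplus_a(d+d^*+c(d_a^2f))^2$ on the $L^2$ $p$-forms of
$\bigsqcup_{a\in\crit(f)}T_aM$. Then $t\lambda_j^p(t)\to\lambda_j^p(0)$ as
$t\to0^+$.
\end{theorem}

Statements of this kind were proved by localisation in \cite{Simon} and
\cite[Chapter 11]{CFKS}. Mohsen assembles the rescaled operators and their limit
into one operator on a deformation groupoid. His construction also makes sense for
foliations, where the spectrum need not be discrete. Convergence of eigenvalues is
then replaced by compactness of a resolvent on a Hilbert $C^*$-module
(Theorem~\ref{thm:fol} below). He obtains both results from the following
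theorem, which is our main concern. The notation is recalled in
Section~\ref{sec:modules}.

\begin{theorem}[{\cite[Theorem 2.9]{Mohsen}}]\label{thm:main}
Consider a Lie groupoid $G\rightrightarrows G^0$ whose algebroid $\mathfrak AG$
carries a Euclidean metric, and a smooth section $\alpha$ of $\mathfrak AG^*$.
Assume that $d\alpha$ and $\mathcal L_{\alpha^\#}+\mathcal L_{\alpha^\#}^*$ are
bounded, and that $|\alpha|:G^0\to\R$ is proper. Then the elliptic operator
\[
D=d+d^*+c(\alpha)
\]
has a regular self-adjoint closure on the Hilbert $C^*(G)$-module
$C^*(\Lambda_\C\mathfrak AG^*)$, and $(D\pm i)^{-1}$ are compact operators on this
module.
\end{theorem}

The metric is also assumed complete in \cite{Mohsen}; we shall not use this.

The proof in \cite{Mohsen} has three stages. Regularity is obtained by solving the
wave equation on the fibres of $G$, following Chernoff \cite{Chernoff}, and
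identifying the generator of the resulting unitary group. Local compactness is
obtained from the pseudodifferential calculus on groupoids \cite{Vassout}. Global
compactness follows from operator inequalities and a factorisation theorem for
$C^*$-algebras. The other established way to prove regularity is to combine
Friedrichs mollifiers with the local--global principle of Pierrot \cite{Pierrot}
and Kaad--Lesch \cite{KL}. Ebert \cite{Ebert} does this for operators linear over
a $C^*$-algebra and for families of them. Compactness then needs a separate
argument.

We use none of these tools, and no elliptic estimate or Rellich lemma. The Laplace
transform of a Euclidean Gaussian gives, for every $\chi\in C_c^\infty(G^0)$,
compact operators $Q_\lambda$ with
\[
(D+i\lambda)Q_\lambda=\chi+O(1/|\lambda|).
\]
If $G^0$ is compact, one takes $\chi=1$ and a Neumann series proves the theorem. In
general $\lambda$ has to grow with the support of $\chi$, at a rate that we cannot
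control. The main observation is that this does no harm: in the estimate for the
distance to the range of $D+i$, the parameter $\lambda$ cancels
(Proposition~\ref{prop:onto}).

The ingredients have a long history. The Gaussian is the first term of the
classical heat parametrix \cite{MP}, which has been used on groupoids in
\cite{So,BS}. Inversion for large values of a parameter is used on groupoids with
compact base in \cite{LN}. Cut-off functions with small commutators are a standard
route to self-adjointness \cite[\S1]{GL}. Their Hilbert module version in
\cite[Theorem 2.10 and Remark 2.11]{vdD} assumes regularity, which here is part of
the conclusion. Identity \eqref{eq:B} below is also the basis of the compactness
argument in \cite{Mohsen}.

The plan is the following.

Section~\ref{sec:modules} fixes the conventions.

Section~\ref{sec:general} contains the proof of Theorem~\ref{thm:main}.

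Section~\ref{sec:morse} derives Theorem~\ref{thm:morse} from the cut-off estimates
alone.

Section~\ref{sec:fol} treats foliations. The further applications in
\cite{Mohsen}, to Morse--Bott functions and to transverse measures, are not
revisited.

\section{Lie groupoids and $C^*$-modules}\label{sec:modules}

Write $s,r$ for the source and range maps, $G_x=s^{-1}(x)$, and $n=\dim G_x$. The
base $G^0$ and the fibres $G_x$ are Hausdorff. The base may have a boundary, but
the fibres have none. If $G$ is not Hausdorff, $C_c^\infty$ stands for finite sums
of smooth sections with compact support in Hausdorff charts, as in \cite{Connes}.

Right translation turns the metric of $\mathfrak AG$ into a Riemannian metric on
each $G_x$. We integrate against the corresponding volumes, which trivialises the
density bundles, and set
\[
(k*v)(\gamma)=\int_{G_{r(\gamma)}}k(\zeta^{-1})\,v(\zeta\gamma)\,d\zeta,
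\qquad
\norm k_I=\sup_{x\in G^0}\int_{G_x}\bigl(|k(\zeta)|+|k(\zeta^{-1})|\bigr)\,d\zeta .
\]
The algebra $C^*(G)$ may be either the full or the reduced completion of
$C_c^\infty(G)$. We only need that its norm is at most $\norm\cdot_I$, which is
part of the construction \cite{Renault,KS}.

Let $S=\Lambda_\C\mathfrak AG^*$, so that $r^*S$ restricts to $\Lambda_\C T^*G_x$
on $G_x$. The module $E=C^*(S)$ is the completion of
$\mathcal E=C_c^\infty(G,r^*S)$ for $\langle u,v\rangle=u^**v$, where
$u^*(\gamma)=u(\gamma^{-1})^*$. An isometric embedding of $S$ in a trivial bundle
of rank $N$ makes $E$ an orthogonal summand of $C^*(G)^N$. Two kinds of operators
act on $E$.
\begin{enumerate}
\item[(a)] A kernel $k\in C_c^\infty(G,\Hom(s^*S,r^*S))$ is an $N\times N$ matrix
over $C_c^\infty(G)$. So $v\mapsto k*v$ is a compact operator, still denoted by
$k$, and $\norm k\le N\norm k_I$. Likewise $\norm u\le N\norm u_I$ for
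$u\in\mathcal E$.
\item[(b)] A bounded smooth section $T$ of $\End(S)$ acts through $T\circ r$ as an
adjointable operator of norm at most $\sup|T|$. Indeed $b^2-T^*T$ has a smooth
positive square root for $b>\sup|T|$.
\end{enumerate}

The operator $D$ acts on each $G_x$ and commutes with right translations, so
$D(k*v)=(Dk)*v$. The principal symbol of $D^2$ is the scalar given by the metric.
By Stokes' formula on the fibres, $D$ is symmetric on $\mathcal E$. We keep the
letter $D$ for its closure. For real $\lambda$ and $u\in\dom D$, symmetry gives
$\langle(D+i\lambda)u,(D+i\lambda)u\rangle=\langle Du,Du\rangle+\lambda^2\langle
u,u\rangle$, whence
\begin{equation}\label{eq:lower}
\norm{(D+i\lambda)u}\ge\max\bigl(|\lambda|\norm u,\ \norm{Du}\bigr).
\end{equation}
In particular $D\pm i$ have closed range.

Suppose that both are onto. Then $\ker(D^*+i)=0$, so the extension $D^*+i$ of $D+i$
is equal to it, and $D=D^*$. Moreover $1+D^2=(D+i)(D-i)$ is onto, so $D$ is regular
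by definition \cite[Chapter 9]{Lance}. The operators $(D\pm i)^{-1}$ are then
bounded and adjoint to each other.

\section{The general result}\label{sec:general}

In this section the hypotheses of Theorem~\ref{thm:main} are in force. Fix a smooth
function $\beta:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[4,\infty)$. For $R\ge1$ put
\[
\chi_R=\beta(|\alpha|^2/R^2).
\]
Since $|\alpha|$ is proper, $\chi_R\in C_c^\infty(G^0)$. We have
$\chi_R\chi_{2R}=\chi_R$. As $R\to\infty$, we also have $\chi_Rv\to v$ for
$v\in\mathcal E$, and therefore for all $v\in E$.

\begin{prop}\label{prop:cut}
The functions $\chi_R$ preserve $\dom D$. There is a constant $C_0$ such that, for
$R\ge1$ and $u\in\dom D$,
\[
\norm{[D,\chi_R]}\le\frac{C_0}R,\qquad
\norm{(1-\chi_R)u}\le\frac{C_0}R\bigl(\norm{Du}+\norm u\bigr).
\]
\end{prop}

\begin{proof}
It suffices to prove the estimates on $\mathcal E$. Write $P=d+d^*$ and
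$c=c(\alpha)$, so that $c^2=|\alpha|^2$. By Cartan's formula,
\begin{equation}\label{eq:B}
B:=Pc+cP=(d\alpha\wedge{})+(d\alpha\wedge{})^*
+\mathcal L_{\alpha^\#}+\mathcal L_{\alpha^\#}^* .
\end{equation}
This is a section of $\End(S)$, as the first order parts of the last two terms
cancel. By hypothesis $b=\sup|B|$ is finite.

Now $[D,c^2]=Bc-cB$. Since $D$ has order one, the chain rule gives
\[
[D,\chi_R]=R^{-2}\beta'(|\alpha|^2/R^2)\,(Bc-cB).
\]
This vanishes where $|\alpha|>2R$, so it is bounded by $4b\sup|\beta'|/R$.

Next,
$\langle Du,Du\rangle=\langle Pu,Pu\rangle+\langle u,Bu\rangle+\langle
cu,cu\rangle$, so $\norm{cu}^2\le\norm{Du}^2+b\norm u^2$. The second estimate
follows, because $1-\chi_R$ is the product of $c$ with the section
$(1-\chi_R)|\alpha|^{-2}c$, which is bounded by $1/R$.
\end{proof}

\begin{prop}\label{prop:local}
Let $\chi\in C_c^\infty(G^0)$. For real $\lambda$ with $|\lambda|\ge1$ there are
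compact operators $Q_\lambda,K_\lambda$ on $E$ such that
$Q_\lambda E\subseteq\dom D$ and
\[
(D+i\lambda)Q_\lambda=\chi+K_\lambda,\qquad
\norm{K_\lambda}\le C_\chi/|\lambda| .
\]
\end{prop}

\begin{proof}
The statement is additive in $\chi$. By a partition of unity we may assume that
$\chi$ is supported in a small neighbourhood, specified below, of a point
$x_0\in G^0$.

\emph{A chart.} On a Hausdorff open neighbourhood $V$ of $x_0$ in $G$, choose a
submersion $\xi:V\to\R^n$ with $\xi^{-1}(0)=V\cap G^0$. After multiplying $\xi$ by
a matrix depending on the source, we may assume that
$d\xi:\mathfrak A_yG\to\R^n$ is an isometry for each unit $y\in V$. The fibres of
$s$ and of $r$ are transverse to $G^0$. So, after shrinking $V$, both $(\xi,s)$ and
$(\xi,r)$ are diffeomorphisms onto open subsets of $\R^n\times G^0$. We may also
trivialise $S$ isometrically over $s(V)\cup r(V)$.

Let $Z\subseteq V$ correspond under $(\xi,s)$ to the product of a closed ball about
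$0$ and a compact neighbourhood $U$ of $x_0$. We assume $\supp\chi\subseteq U$. In
both coordinate systems, the measures defining $\norm\cdot_I$ have smooth densities
with respect to $d\xi$, and these are bounded on $Z$. By (a), a kernel $k$
supported in $Z$ therefore satisfies
\begin{equation}\label{eq:L1}
|k|\le H\circ\xi\quad\Longrightarrow\quad\norm k\le C\norm H_{L^1(\R^n)} .
\end{equation}

\emph{The Gaussian.} Let $h_\tau(\xi)=(4\pi\tau)^{-n/2}e^{-|\xi|^2/4\tau}$ for
$\tau>0$. Choose a smooth function $\theta$ supported in the ball above, with
$\theta(0)=1$. In the coordinates $(\xi,y)=(\xi,s)$, define kernels supported in
$Z$ by
\[
k_\tau(\xi,y)=\theta(\xi)h_\tau(\xi)\chi(y)\,\mathrm{Id},\qquad
\rho_\tau=(\partial_\tau+D^2)k_\tau .
\]
The operator $D$ differentiates only in $\xi$. Up to terms of lower order,
$D^2=-\sum g^{jl}\partial_j\partial_l$, and $|g^{jl}-\delta^{jl}|\le C|\xi|$ on
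$Z$. Since $\partial_\tau h_\tau=\sum\partial_j^2h_\tau$, we get
\[
|k_\tau|\le Ch_\tau,\qquad
|Dk_\tau|+|\rho_\tau|\le
C\bigl(h_\tau+|\nabla h_\tau|+|\xi|\,|\nabla^2h_\tau|\bigr).
\]
The integral of $h_\tau$ is $1$. By scaling, the integrals of $|\nabla h_\tau|$ and
$|\xi||\nabla^2h_\tau|$ are constant multiples of $\tau^{-1/2}$. Hence
\eqref{eq:L1} gives, for all $\tau>0$,
\begin{equation}\label{eq:bounds}
\norm{k_\tau}\le C,\qquad
\norm{Dk_\tau}+\norm{\rho_\tau}\le C(1+\tau^{-1/2}).
\end{equation}

We claim that $k_\tau*v\to\chi v$ in $E$ as $\tau\to0$, for each $v\in\mathcal E$.
Taking $\xi(\zeta^{-1})$ as the variable in the convolution integral, we can write
\[
(k_\tau*v)(\gamma)=\int_{\R^n}h_\tau(\xi)\,w_\gamma(\xi)\,d\xi .
\]
The Jacobian is $1$ at $\xi=0$, because inversion acts by $-1$ on the normal bundle
of $G^0$. Thus $w_\gamma(0)=(\chi v)(\gamma)$. The functions $w_\gamma$ are
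Lipschitz uniformly in $\gamma$, because $Z$ is compact, right translations are
isometries, and $v$ and its derivative along the fibres are bounded. So
$k_\tau*v-\chi v$ is uniformly $O(\sqrt\tau)$. It vanishes outside a fixed compact
set, hence tends to $0$ for $\norm\cdot_I$. This proves the claim.

\emph{The Laplace transform.} Put
\[
Q_\lambda=\int_0^\infty e^{-\lambda^2\tau}(D-i\lambda)k_\tau\,d\tau,\qquad
K_\lambda=\int_0^\infty e^{-\lambda^2\tau}\rho_\tau\,d\tau .
\]
By \eqref{eq:bounds} these are norm convergent integrals of compact operators, and
$\norm{K_\lambda}\le C(\lambda^{-2}+\sqrt\pi/|\lambda|)$. For $v\in\mathcal E$, the
definition of $\rho_\tau$ reads
\[
(D+i\lambda)\bigl(e^{-\lambda^2\tau}(D-i\lambda)k_\tau*v\bigr)
=e^{-\lambda^2\tau}\rho_\tau*v
-\partial_\tau\bigl(e^{-\lambda^2\tau}k_\tau*v\bigr).
\]
Integrate over $[\varepsilon,1/\varepsilon]$ and let $\varepsilon\to0$. As $D$ is
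closed, $Q_\lambda v\in\dom D$ and
$(D+i\lambda)Q_\lambda v=K_\lambda v+\chi v$. Closedness extends this from
$\mathcal E$ to $E$.
\end{proof}

\begin{prop}\label{prop:onto}
The operators $D\pm i:\dom D\to E$ are onto.
\end{prop}

\begin{proof}
Let $q:E\to E/\ran(D+i)$ be the quotient map of Banach spaces. Fix $R\ge1$ and put
\[
\varphi=\chi_R,\qquad\psi=\chi_{2R},\qquad\chi=\chi_{4R},\qquad
\delta=C_0/R,\qquad m=\norm{q\varphi}\le1 .
\]
Apply Proposition~\ref{prop:local} to $\chi$, with $\lambda\ge1$ so large that
$\norm{K_\lambda}\le\frac12$. Given $v\in E$ with $\norm v\le1$, let
$w=(1+K_\lambda)^{-1}v$ and $u=Q_\lambda w$. Then $\norm w\le2$ and
\[
(D+i\lambda)u=v-(1-\chi)w,
\]
so $\norm u\le3/\lambda$ by \eqref{eq:lower}. Multiply this equation by $\psi$ and
by $\varphi$. Both functions annihilate $1-\chi$, and $\varphi=\varphi\psi$, so
\begin{align*}
(D+i\lambda)\psi u&=\psi v+[D,\psi]u,\\
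\varphi v&=(D+i)\varphi u+i(\lambda-1)\varphi\psi u-[D,\varphi]u .
\end{align*}
By Proposition~\ref{prop:cut}, each commutator term has norm at most
$3\delta/\lambda$. The first line and \eqref{eq:lower} give
$\lambda\norm{\psi u}\le1+3\delta/\lambda$. Applying $q$ to the second line and
taking the supremum over $v$, we find
\[
m\le\Bigl(1-\frac1\lambda\Bigr)\Bigl(1+\frac{3\delta}\lambda\Bigr)m
+\frac{3\delta}\lambda
\le\Bigl(1-\frac1\lambda\Bigr)m+\frac{6\delta}\lambda .
\]
Thus $m\le6\delta$, whatever the value of $\lambda$. In other words
$\norm{q\chi_R}\le6C_0/R$. Since $\chi_Rv\to v$ for every $v$, we conclude that
$q=0$. For $D-i$, replace $i$ by $-i$ and use $Q_{-\lambda},K_{-\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:onto} and the end of Section~\ref{sec:modules}, $D$ is
regular and self-adjoint. Let $T=(D+i)^{-1}$. Proposition~\ref{prop:local} for
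$\chi=\chi_R$ gives
\[
T\chi_R=\bigl(1+i(\lambda-1)T\bigr)Q_\lambda-TK_\lambda ,
\]
which is compact. By Proposition~\ref{prop:cut} and \eqref{eq:lower},
\[
\norm{T-T\chi_R}=\norm{(1-\chi_R)(D-i)^{-1}}\le2C_0/R .
\]
Hence $T$ is compact, and so is $T^*=(D-i)^{-1}$.
\end{proof}

\section{Morse functions}\label{sec:morse}

Theorem~\ref{thm:morse} needs only the estimates of Proposition~\ref{prop:cut}, and
no $C^*$-modules. The argument is a form of the min--max method of
\cite{Simon,CFKS}. It treats the upper and lower bounds together, and uses neither
the IMS localisation formula nor the eigenfunctions of the oscillator.

\begin{proof}[Proof of Theorem~\ref{thm:morse}]
For $0<\varepsilon\le1$, define on $M$
\[
\alpha_\varepsilon=df/\varepsilon,\qquad
D_\varepsilon=\varepsilon(d+d^*)+c(\alpha_\varepsilon),\qquad
\ell_\varepsilon=\dist(\cdot,\crit(f))/\varepsilon .
\]
Then $D_\varepsilon^2=t\Delta_t$ for $t=\varepsilon^2$. On $\bigsqcup_aT_aM$ define
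$\alpha_0=d_a^2f$, $D_0=d+d^*+c(\alpha_0)$ and $\ell_0(v)=|v|$.

The anticommutator $B$ of the two summands of $D_\varepsilon$ does not depend on
$\varepsilon>0$. For $\varepsilon=0$ it is constant on each $T_aM$. So the
computation in Proposition~\ref{prop:cut}, read with $L^2$ inner products, applies
to $D_\varepsilon$ and $\chi_R=\beta(|\alpha_\varepsilon|^2/R^2)$ with one constant
$C_0$ for all $\varepsilon\in[0,1]$. Since $f$ is Morse and $M$ is compact, there
is $\kappa>0$ such that $|\alpha_\varepsilon|\ge\kappa\ell_\varepsilon$ for all
$\varepsilon$. Thus $\chi_R$ has compact support in
$\Omega_{\varepsilon,R}=\{\ell_\varepsilon<3R/\kappa\}$.

Fix $p$ and $j$, and let
\[
\mu(\varepsilon)=\inf_L\ \max_{0\ne u\in L}\frac{\norm{D_\varepsilon u}}{\norm u},
\]
where $L$ runs over the $j$-dimensional spaces of smooth compactly supported
$p$-forms. By the min--max principle, $\mu(\sqrt t)^2=t\lambda_j^p(t)$ for $t>0$,
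and $\mu(0)^2=\lambda_j^p(0)$. We must show that $\mu$ is continuous at $0$. Define
$\mu_R(\varepsilon)\ge\mu(\varepsilon)$ by the same formula, using only forms
supported in $\Omega_{\varepsilon,R}$.

\emph{Each $\mu_R$ is continuous at $0$.} Near each critical point $a$, take normal
coordinates $x$ and an orthonormal coframe equal to $(dx_l)$ at $a$. For small
$\varepsilon$, substitute $x=\varepsilon v$ in the components of a form and
multiply by the square root of the volume density. This identifies the forms on
$\Omega_{\varepsilon,R}$ with those on $\Omega_{0,R}$, preserving degrees and $L^2$
norms. The operator $D_\varepsilon$ becomes
\[
\sum_lA_l(\varepsilon v)\,\partial_{v_l}+\varepsilon A(\varepsilon v)
+\varepsilon^{-1}c(df)(\varepsilon v),
\]
where $A_l,A$ are smooth and $\sum A_l(0)\partial_{v_l}$ is the Euclidean $d+d^*$.
By Taylor's formula, its coefficients differ from those of $D_0$ by
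$O(\varepsilon)$ on $\Omega_{0,R}$. For a form $u$ compactly supported there,
integration by parts gives
$\norm{\nabla u}=\norm{(d+d^*)u}\le\norm{D_0u}+C_R\norm u$. Therefore
\[
\norm{D_\varepsilon u-D_0u}\le C_R'\,\varepsilon\bigl(\norm{D_0u}+\norm u\bigr),
\]
and $\mu_R(\varepsilon)\to\mu_R(0)$.

\emph{The functions $\mu_R$ converge to $\mu$ uniformly near $0$.} Since
$\mu\le\mu_1$, there are $\varepsilon_0>0$ and $\nu$ such that $\mu<\nu$ on
$[0,\varepsilon_0]$. Let $\varepsilon\le\varepsilon_0$. In the definition of
$\mu(\varepsilon)$ we may restrict to spaces $L$ on which
$\norm{D_\varepsilon u}\le\nu\norm u$. For $u$ in such a space,
Proposition~\ref{prop:cut} gives
\[
\norm{\chi_Ru}\ge\Bigl(1-\frac{C_0(1+\nu)}R\Bigr)\norm u,\qquad
\norm{D_\varepsilon\chi_Ru}\le\norm{D_\varepsilon u}+\frac{C_0}R\norm u .
\]
If $R>C_0(1+\nu)$, then $\chi_RL$ has dimension $j$, and so
\[
\mu(\varepsilon)\le\mu_R(\varepsilon)\le
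\frac{\mu(\varepsilon)+C_0/R}{1-C_0(1+\nu)/R}.
\]
Thus $\mu$ is a uniform limit on $[0,\varepsilon_0]$ of functions continuous at
$0$.
\end{proof}

\section{Foliations}\label{sec:fol}

Let $F\subseteq TM$ be a foliation of a closed manifold, $g$ a Euclidean metric on
$F$, and $\mathcal G(M,F)$ the holonomy groupoid. Let $f:M\to\R$ be a smooth
function whose leafwise differential $d_Ff:M\to F^*$ is transverse to the zero
section. Its zero set $\Sigma$ is then a submanifold. The construction and the
verification below follow \cite[Section 4]{Mohsen}.

We use the deformation to the normal cone as described in \cite{DS}. The manifold
\[
X=\dnc(M,\Sigma)=M\times(0,1]\ \sqcup\ N^M_\Sigma\times\{0\}
\]
has a natural map $(\pi,t):X\to M\times[0,1]$. Coordinates $(y,z)$ on $M$ with
$\Sigma=\{z=0\}$ give coordinates $(y,z/t,t)$ on $X$, where $z/t$ means $dz$ at
$t=0$. The space $G=\dnc(\mathcal G(M,F),\Sigma)$ is a Lie groupoid over $X$. Its
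algebroid is $\pi^*F$; over $t>0$, the pull-back of a section $Y$ of $F$ stands for
the vector field $tY$.

Give $\pi^*F$ the metric $\pi^*g$. Let $\alpha$ be the smooth section of $\pi^*F^*$
equal to $d_Ff/t$ for $t>0$; at $t=0$ it is the normal derivative of $d_Ff$. In
terms of ordinary leafwise vectors, these are the metric $g/t^2$ and the form
$d_Ff/t^2$ used in \cite{Mohsen}. For $t>0$ we have
$D=t(d_F+d_F^*)+t^{-1}c(d_Ff)$.

\begin{theorem}[{\cite[Theorem 4.4]{Mohsen}}]\label{thm:fol}
For these $G$ and $\alpha$, the closed operator $D$ on
$C^*(\Lambda_\C\mathfrak AG^*)$ is regular and self-adjoint, and its resolvent is
compact.
\end{theorem}

\begin{proof}
We check the hypotheses of Theorem~\ref{thm:main}. On the dense set $t>0$, the
differential of the algebroid is $td_F$, and $\alpha=t^{-1}d_Ff$. So $d\alpha=0$,
and the factors $t$ cancel in Cartan's formula for $\mathcal L_{\alpha^\#}$. Hence
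$\mathcal L_{\alpha^\#}+\mathcal L_{\alpha^\#}^*$ is pulled back from the compact
manifold $M$, and is bounded.

For properness, take a sequence in $X$ on which $|\alpha|$ is bounded. After
passing to a subsequence, its image in $M\times[0,1]$ converges to a point
$(x,t_0)$. If $t_0>0$, the sequence converges in $X$. If $t_0=0$, the identity
$|d_Ff|\circ\pi=t|\alpha|$ shows that $x\in\Sigma$. By transversality, the
components $z$ of $d_Ff$ in an orthonormal frame extend to coordinates $(y,z)$ near
$x$. Along the sequence $y$ and $t$ converge, and $|z/t|=|\alpha|$ is bounded. So a
subsequence converges in $X$.
\end{proof}

\begin{rem}
The function $f$ enters only through the form $d_Ff$. The proof therefore covers
every leafwise closed $1$-form transverse to the zero section, which is the Novikov
case noted in \cite{Mohsen}.
\end{rem}

\end{document}
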